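# Counting the BPS States of Multiply Wrapped Membranes and IIB/M Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the BPS index of $n$ coincident membranes wrapped on a torus, for every $n$, every Kaluza-Klein momentum $(m,N)$ and every modular parameter $\tau$, with its dependence on the transverse spin. The calculation is done in the interacting theory on the membranes and does not assume IIB/M duality. The answer equals the index of second-quantized type IIB strings on a circle. In particular, the net number of quarter-BPS multiplets is the sum of $d^3$ over the divisors $d$ of $n\gcd(m,N)$. This extends the matching of masses for longitudinal membranes in M(atrix) theory to a matching of multiplicities, invariant under all of $SL(2,\mathbf Z)$. It also gives a derivation of Schwarz's rule for counting multiple wrappings.

## 1. Introduction

M theory on a torus is believed to be the same as type IIB string theory on a circle [1,2]. The wrapping number $n$ of the membrane becomes the IIB momentum, and the momenta $(m,N)$ on the torus become the winding numbers of the two kinds of strings. Ho and Wu [3] tested this duality in M(atrix) theory [4], taking one cycle of the torus to be longitudinal. In the resulting theory of D-strings they found the BPS masses in the infinite momentum frame (IMF), the modulus $\tau$, and a subgroup of $SL(2,\mathbf Z)$ isomorphic to the integers. They then used the duality to infer properties of longitudinal membranes.

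A sharper test would compare the numbers of states. Much has been learned on the D-string side [5,6]. Koloğlu [7] proposed a formula for the elliptic genus in all flux sectors and established it for $N\le7$ (see [8] for recent developments).

The membrane side is less developed. Semiclassical quantization of a single wrapped membrane gives the right BPS masses [9], and loop corrections to its ground state energy have been studied recently [10]. For $n>1$, however, there are many $n$-fold coverings of the torus, and Schwarz [1] noted that the duality works only if they are identified. A similar overcounting occurs for membrane instantons [11], where Sugino and Vanhove [12] traced it to the neglect of interactions. The half-BPS ground states of several membranes were counted in [13]. To our knowledge, the quarter-BPS states of $n>1$ interacting membranes, which should reproduce the oscillations of IIB strings, have not been counted.

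We count them here, and the method is simple to describe. We break the supersymmetry of the membranes to four supercharges by masses and Wilson lines, and study the index $\mathrm{Tr}(-1)^F\mathcal R$, with $\mathcal R$ an R-charge. This index was introduced in [14] and considered in three dimensions in [15]. First, we show that it is independent of the masses and Wilson lines. Second, we show that it vanishes except on four lines in the lattice of transverse spins. Third, on one of these lines we deform the theory to weak coupling, where the index becomes a sum over partitions of $n$. Rotational symmetry supplies the other three lines.

The result agrees with type IIB theory for all $(n,m,N)$. We also show that it fixes the quarter-BPS spectrum up to combinations that can join into long multiplets. The derivation has the status of a Witten index calculation [16], and its field theory inputs are listed in Sec. 3.1. (An energy estimate and a theta function identity are left to the appendices.)

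## 2. What IIB/M Duality Predicts

Let the torus be $\mathbf R^2/\Lambda$, with area $A_M$, radii $R_1,R_{11}$ and $\tau_2=R_1/R_{11}$. The momentum $P$ lies in the dual lattice $\Lambda^*$ and is labelled by $(m,N)$. A BPS state of $n\ge1$ membranes of tension $T_2$ has mass

$$M=nA_MT_2+|P|,\qquad |P|=\frac{|m-\tau N|}{R_1}.\tag{1}$$

Its expansion at large $N$ is the IMF spectrum of [3].

Put $l=\gcd(m,N)$. In IIB theory the state is a string of charge $(m/l,N/l)$ wound $l$ times, with one set of oscillators at level $nl$ and the other unexcited [1]. For $P=0$ we put $l=0$, and the state is a supergraviton. Every positive integer is regarded as a divisor of $0$.

To record the spin, write the transverse space as $\mathbf C^4$ and parametrize the maximal torus of $Spin(8)$ by $\mathsf g=(t,y_1,\dots,y_4)$, with $y_1y_2y_3y_4=1$. The weights are

$$8_v:\ (t^{1/2}y_a)^{\pm1},\qquad 8_c:\ (t^{-1/2}y_a)^{\pm1},\qquad 8_s:\ t^{\pm1},\ y_ay_b\ \ (a<b).\tag{2}$$

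We denote by $\mathcal R$ the charge conjugate to $t$. The characters obey

$$\chi_v-\chi_c=(t^{1/2}-t^{-1/2})\,\chi(y),\qquad \chi(y)\equiv\sum_{a=1}^4\left(y_a-y_a^{-1}\right).\tag{3}$$

In the light-cone Green-Schwarz description the bosons are in $8_v$ and all fermions are in $8_c$. Each oscillator therefore contributes

$$F(x)=\frac{\det_{8_c}(1-x\mathsf g)}{\det_{8_v}(1-x\mathsf g)}=\exp\sum_{d\ge1}\frac{x^d}{d}\left(t^{d/2}-t^{-d/2}\right)\chi(y^d).\tag{4}$$

The trace of $(-1)^F\mathsf g$ over the one-particle BPS states is

$$f_{n,l}(\mathsf g)=F(1)\times\Big(\text{coefficient of }x^{nl}\text{ in }\prod_{j\ge1}F(x^j)\Big).\tag{5}$$

The numerator of $F(1)$ comes from the sixteen fermion zero modes, and the denominator from wave functions on $\mathbf R^8$. With $z^P\equiv e^{-\beta|P|+is\cdot P}$, the trace over the Fock space of these particles is

$$\mathcal Z_{IIB}=\exp\sum_{h\ge1}\frac1h\sum_{n\ge1}\sum_Pu^{hn}z^{hP}f_{n,l}(\mathsf g^h).\tag{6}$$

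At $t=1$ we have $F=1$. Only the supergravitons survive, and $\mathcal Z_{IIB}$ reduces to $\Pi(u)=\sum_np(n)u^n$, the generating function of partitions. The oscillating strings appear at the next order in $t-1$. From (4) and (5),

$$\omega(n,l;y)\equiv t\partial_tf_{n,l}\big|_{t=1}=\sum_{d\mid nl}\chi(y^d).\tag{7}$$

For $l=0$ the right side means its Abel sum, $\sum_a(1+y_a)/(1-y_a)$. Hence

$$t\partial_t\mathcal Z_{IIB}\big|_{t=1}=\Pi(u)\sum_{n,P}u^nz^P\,C(n,l;y),\tag{8}$$

where

$$C(n,l;y)=\sum_{h\mid\gcd(n,l)}\omega\!\left(\frac nh,\frac lh;y^h\right)=\sum_{k\mid n}\sum_{j\mid l}\chi(y^{jk}).\tag{9}$$

The second equality is immediate for $l=0$. For $l>0$ it follows, one prime at a time, from the identity

$$(1+\dots+x^b)(1+\dots+x^c)=\sum_{i=0}^{\min(b,c)}x^i\,(1+\dots+x^{b+c-2i}).$$

Eq. (8) is the prediction that we are going to derive from membranes.

## 3. Membranes on a Torus

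### 3.1 The Worldvolume Theory

When the torus is large in Planck units, the low-lying excitations of $n$ wrapped membranes are described by a three-dimensional $\mathcal N=8$ superconformal theory with periodic fermions. The same theory is the M(atrix) description of type IIB strings with $n$ units of light-cone momentum [17,18]. It is free only for $n=1$. We use three standard inputs.

1. The theory has $Spin(8)$ R-symmetry and moduli space $\mathrm{Sym}^n\mathbf C^4$. It is the infrared limit of the $\mathcal N=4$ $U(n)$ gauge theory with one adjoint and one fundamental hypermultiplet [19].
2. In finite volume, the spectrum is discrete and varies continuously with the parameters, below the lowest energy at which the fields can escape to infinity.
3. At weak coupling, if the classical vacua are isolated and nondegenerate, the low-lying spectrum approaches that of the harmonic fluctuations around them.

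The last two are the usual premises of index calculations [16]. None of the three involves IIB/M duality.

### 3.2 Background Fields and the Index

The supercharges transform in $8_s$. Keep the $\mathcal N=2$ subalgebra generated by those of weights $t^{\pm1}$, denoted $Q_\alpha$ and $Q_\alpha^\dagger$, where $Q_\alpha$ lowers $\mathcal R$ by one. The $SU(4)$ acting on $\mathbf C^4$ is then a flavor symmetry. Its weights are written $q=\sum q_ae_a$, with $e_1+e_2+e_3+e_4=0$.

We turn on flat connections $A_a$ and real masses $\nu_a$ in its Cartan subalgebra, and combine them into three-vectors $\mu_a=(A_a,\nu_a)$ with $\sum_a\mu_a=0$. In the sector of charge $\gamma=(q,P)$ define

$$Z(\gamma)=(P,0)+\sum_aq_a\mu_a\ \in\ \mathbf R^3.\tag{10}$$

The supersymmetry algebra in this sector is

$$\{Q_\alpha,Q_\beta^\dagger\}=H\,\delta_{\alpha\beta}+Z(\gamma)\cdot\sigma_{\alpha\beta},\qquad\{Q_\alpha,Q_\beta\}=0,\tag{11}$$

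so that $H\ge|Z|$.

A multiplet with $H>|Z|$ is built from two fermionic oscillators. Its character $\mathrm{Tr}(-1)^Ft^{\mathcal R}$ is proportional to $(1-t^{-1})^2$, so it contributes neither to $\mathrm{Tr}(-1)^F$ nor to $\mathrm{Tr}(-1)^F\mathcal R$. A BPS multiplet with $H=|Z|>0$ has one oscillator and contributes $\pm1$ to the latter trace. We define

$$\Omega_n(q,P)=\mathrm{Tr}_{\gamma,\,H<E_0}\,(-1)^F\mathcal R,\tag{12}$$

where $E_0>|Z|$ is any cutoff in the discrete part of the spectrum.

Only long multiplets can cross the cutoff. Thus $\Omega_n$ is independent of $E_0$, and is constant under deformations that keep the continuum above $|Z|$. When $Z\ne0$ the trace of $(-1)^F$ vanishes, so adding a flavor charge to $\mathcal R$ does not change $\Omega_n$.

### 3.3 Absence of Wall Crossing

Call a background *regular* if

$$\delta\equiv\min_{a,\ 1\le j\le n,\ P\in\Lambda^*}|Z(je_a,P)|>0.\tag{13}$$

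For instance, it is regular if all $\nu_a$ are nonzero. Appendix A shows that in a regular background the energy grows quadratically along every direction of the moduli space, including configurations in which the membranes are permuted around the torus. The spectrum is then discrete.

The backgrounds that violate (13) form a locally finite union of affine subspaces of codimension three in $\mathbf R^9$. Their complement is connected. Therefore $\Omega_n(q,P)$ has the same value in all regular backgrounds.

It follows that $\Omega_n$ inherits the rotations that preserve the subalgebra (11), even though they act on $\mu$. The Weyl group $S_4$ of $SU(4)$ permutes the $e_a$ and fixes $\mathcal R$. Complex conjugation of $\mathbf C^4$ lies in $SO(8)$ and reverses both $q$ and $\mathcal R$. Hence

$$\Omega_n(\pi q,P)=\Omega_n(q,P)\quad(\pi\in S_4),\qquad\Omega_n(-q,P)=-\Omega_n(q,P).\tag{14}$$

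In particular $\Omega_n(0,P)=0$.

## 4. BPS Spectrum of $n$ Membranes

Our main result is that $\Omega_n(q,P)$ vanishes unless $q$ is a nonzero multiple of some $e_a$, and that for $d\ge1$

$$\boxed{\ \Omega_n(\pm d\,e_a,P)=\pm\sum_{\substack{jk=d\\ j\mid l}}c_n(k),\qquad c_n(k)=\sum_{i\ge1}p(n-ik).\ }\tag{15}$$

Here $j,k$ are positive integers, $p(0)=1$, and $p$ vanishes on negative integers. This section gives the derivation.

### 4.1 Charges That Do Not Contribute

Suppose that $q$ is not a multiple of any $e_a$. Since $e_a$ is primitive, $q$ and $e_a$ are linearly independent for each $a$. Thus no $\nu_a$ vanishes identically on the affine space $Z(\gamma)=0$, and we can choose a regular background in that space.

In this background a BPS state $\psi$ of charge $\gamma$ would have zero energy. It would be normalizable and annihilated by all four supercharges.

Now an abelian flavor current belongs to a real linear multiplet, whose bottom component $\mathcal O$ satisfies

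$$j_\mu\ \propto\ \gamma_\mu^{\alpha\beta}\left(\{Q_\alpha,[\bar Q_\beta,\mathcal O]\}-\{\bar Q_\beta,[Q_\alpha,\mathcal O]\}\right).$$

The multiplet is neutral under the flavor torus, so this relation also holds in our background. Taking the expectation value of $j_0$ in $\psi$ and integrating over space gives $q=0$, a contradiction.

The sector therefore contains only long multiplets, and $\Omega_n(q,P)=0$. By Sec. 3.3 this holds in every regular background. In view of (14), it remains to compute $\Omega_n(de_1,P)$ for $d\ge1$.

### 4.2 Deformation to Weak Coupling

In $\mathcal N=2$ language the gauge theory has a vector multiplet with real scalar $\phi$, three adjoint chiral multiplets $B_1,B_2,\Phi$, a fundamental $I$ and an antifundamental $J$. The superpotential is

$$W=\mathrm{tr}\,\Phi\left([B_1,B_2]+IJ\right).\tag{16}$$

The flavor charges of $B_1,B_2,\Phi,I,J$ are $e_1,\ e_2,\ -e_1-e_2,\ 0,\ e_1+e_2$. The remaining charge $q_3-q_4$ is the magnetic flux, and the corresponding mass $\nu_3-\nu_4$ plays the role of the Fayet-Iliopoulos parameter $\zeta$.

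The sectors we need have zero flux. For them $Z(\gamma)$ depends on neither $\zeta$ nor the gauge coupling $g$. We fix nonzero $\nu_1,\nu_2$ with an irrational ratio.

We must check that no continuum interferes when $g$ is finite. The masses lift the directions $B_1,B_2,\Phi$. The only way left to reach infinity is for a block of $k$ eigenvalues of $\phi$ to become large.

Such a block decouples as a $U(k)$ theory with adjoint matter. Integrating out the heavy fields shifts $\zeta$ to $\zeta'=\zeta+O(\nu_1,\nu_2)$, and generates no gauge Chern-Simons term because these fields come in conjugate pairs. The $U(1)$ factor of the block is free and has D-term energy $\frac12kA_Mg^2\zeta'^2$. The other factors have nonnegative energy. So the continuum starts no lower than $\frac12A_Mg^2\zeta'^2$.

Fix a constant $v>0$. Starting from the superconformal theory, $g=\infty$, first make $\zeta$ large. Then lower the coupling to $g^2=v^2/\zeta$. Along this path the continuum stays above an energy of order $A_Mv^2\zeta$, which exceeds $|Z(\gamma)|$ for large $\zeta$. The index is therefore unchanged.

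Finally let $\zeta\to\infty$ with $v$, the torus and $\mu_1,\mu_2$ fixed. The action becomes $1/g^2$ times a fixed functional, with $g\to0$. This is the semiclassical limit.

### 4.3 Vacua and Their Excitations

A classical configuration of zero energy has a flat gauge field and covariantly constant scalars. These obey

$$\begin{gathered}[B_1,B_2]+IJ=0,\qquad[\Phi,B_1]=[\Phi,B_2]=0,\qquad\Phi I=0,\qquad J\Phi=0,\\ [B_1,B_1^\dagger]+[B_2,B_2^\dagger]+[\Phi,\Phi^\dagger]+II^\dagger-J^\dagger J=v^2.\end{gathered}\tag{17}$$

The last equation implies that no proper subspace of $\mathbf C^n$ contains $I$ and is invariant under $B_1,B_2,\Phi$. (Take its trace over the orthogonal complement of such a subspace: the left side is nonpositive.) The kernel of $\Phi$ contains $I$ and is invariant, so $\Phi=0$. What remains is the ADHM description of the Hilbert scheme of $n$ points on $\mathbf C^2$. This is a smooth manifold of complex dimension $2n$, and the gauge group acts freely on the solutions [20].

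The mass terms require the flavor rotation generated by $(\nu_1,\nu_2)$ to be undone by the gauge rotation generated by $\phi$. Since $\nu_1/\nu_2$ is irrational, this selects the fixed points of the whole flavor two-torus. They are isolated and labelled by the partitions $\lambda$ of $n$. The gauge group is completely broken at each of them, so the gauge field is determined by the flavor connection.

Thus there are $p(n)$ vacua, as found for $\mathcal N=4$ theories on a torus in [21]. They all have the same fermion parity. To see this, turn off the flat connections, which does not change the parity. The constant modes then give the supersymmetric quantum mechanics of Morse theory [22] on the Hilbert scheme, with a moment map as Morse function. All its Morse indices are even, because the weight spaces are complex. We take the vacua to be bosonic, so that the Witten index is $p(n)$.

Now expand around a vacuum $\lambda$. Real masses and Wilson lines enter the quadratic action as components of a momentum in a four-dimensional theory. A mode of charge $(w,P')$ therefore has energy $\sqrt{|Z(w,P')|^2+M_0^2}$, where $M_0$ is its mass at $\mu_1=\mu_2=0$. It is BPS exactly when $M_0=0$.

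Of the $3n^2+2n$ chiral multiplets, $n^2$ are absorbed by the gauge field. The $n^2$ components of $\Phi$ pair up through (16) with the $n^2$ directions normal to $[B_1,B_2]+IJ=0$. The remaining $2n$ have $M_0=0$ and are coordinates on the tangent space of the Hilbert scheme. Their charges are known [20]. Each box of $\lambda$, with arm length $\alpha$ and leg length $\eta$, gives the two weights

$$(\alpha+1)e_1-\eta\,e_2,\qquad-\alpha\,e_1+(\eta+1)e_2.\tag{18}$$

The trace of $(-1)^Ft^{\mathcal R}$ over the Fock space is a product over one-particle multiplets. Each factor equals one at $t=1$, so the first derivatives add. Long multiplets give $1+O((t-1)^2)$ and drop out.

Consider a chiral multiplet of weight $w$ whose scalar has R-charge $\rho$. Let $x$ be the fugacity of its mode of charge $(w,P')$. This mode contributes

$$t\partial_t\,\frac{1-t^{\rho-1}x}{1-t^\rho x}\bigg|_{t=1}=\frac{x}{1-x}.\tag{19}$$

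The antiparticle, with R-charges $-\rho$ and $1-\rho$, contributes the same expression with the opposite sign and opposite charges. So for every nonzero integer $j$ and every $P'\in\Lambda^*$, the chiral multiplet adds $\mathrm{sgn}(j)$ to the index in the sector $(jw,jP')$.

### 4.4 The Sum over Partitions

The weights (18) that are proportional to $e_1$ are the weights $ke_1$ coming from boxes with leg length $0$ and arm length $k-1$. Row $i$ of $\lambda$ contains such a box exactly when $\lambda_i-\lambda_{i+1}\ge k$, and then only one.

Removing $k$ boxes from each of the first $i$ rows is a bijection from the partitions of $n$ with this property to all partitions of $n-ik$. The weight $ke_1$ therefore occurs $\sum_ip(n-ik)=c_n(k)$ times in total.

By (19), each occurrence contributes $1$ to $\Omega_n(de_1,P)$ if $d=jk$ and $P\in j\Lambda^*$. The last condition is $j\mid l$. This completes the derivation of (15).

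There is a useful check. The vacua also contain modes with mixed weights $\pm(ie_1-je_2)$, $i,j\ge1$, whose contributions must cancel by Sec. 4.1. By a theorem of Bessenrodt and of Bacher and Manivel [23], the number of boxes with arm $\alpha$ and leg $\eta$ in all partitions of $n$ equals the number of parts of size $\alpha+\eta+1$ in them. This number is $c_n(\alpha+\eta+1)$. The two opposite weights thus occur $c_n(i+j)$ times each, and they do cancel.

## 5. IIB/M Duality for the Multiplicities

### 5.1 Comparison with IIB Strings

The background $\mu$ is an infrared regulator, and we now remove it. Multiplying (15) by $y^q$ and summing over $q$ gives

$$\mathcal I_n(P;y)=\sum_{k=1}^nc_n(k)\sum_{j\mid l}\chi(y^{jk}).\tag{20}$$

For $P\ne0$ the sum is finite, and its Boltzmann factors tend to $e^{-\beta|P|}$. For $P=0$ the factors $e^{-\beta|Z|}$ turn it into an Abel sum as $\mu\to0$.

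Since $\sum_nc_n(k)u^n=\Pi(u)\,u^k/(1-u^k)$, we obtain

$$\sum_{n,P}u^nz^P\,\mathcal I_n(P;y)=\Pi(u)\sum_{n,P}u^nz^P\sum_{k\mid n}\sum_{j\mid l}\chi(y^{jk}).\tag{21}$$

This is precisely the IIB prediction (8), (9). The Witten indices, $p(n)$, agree as well.

The first relation in (9) is triangular, so it can be solved uniquely for $\omega$. The one-particle index of the membranes, defined by writing their trace in the form (6), is therefore $\sum_{d\mid nl}\chi(y^d)$.

For example, two membranes with primitive momentum have $\mathcal I_2=2\chi(y)+\chi(y^2)$. One term $\chi(y)$ describes an excited membrane together with an unexcited one. The remainder, $\chi(y)+\chi(y^2)$, is the second level of the superstring.

### 5.2 $SL(2,\mathbf Z)$ and the Information in the Index

The index is independent of $\tau$ and depends on $(m,N)$ only through $l$. Together with the mass (1), it is invariant under the whole modular group, including the elements that change $N$ and are hidden in the IMF. That the modular group acts on this theory is of course known [17,18]. What has been determined here is the spectrum on which it acts.

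A quarter-BPS multiplet is the smallest such multiplet tensored with a graded representation $V$ of $Spin(8)$. Its trace is $F(1)(\chi_v-\chi_c)\chi_V$, so by (3) it contributes $\chi(y)\chi_V|_{t=1}$ to $\omega$. Putting $y_a=e^{\epsilon_a}$, one has $\chi(y)\simeq\frac13\sum\epsilon_a^3$ near the identity. Hence $\chi(y^d)/\chi(y)\to d^3$, and for $P\neq0$

$$\text{net number of quarter-BPS multiplets}=\sum_{d\,\mid\,n\gcd(m,N)}d^3.\tag{22}$$

This divisor sum is familiar from the helicity supertrace of type II strings [24]. Here it comes from the membranes.

Supersymmetry protects nothing finer than $\omega$ in these sectors. A long multiplet has eight more fermionic generators, which supply another factor of $\chi_v-\chi_c$. So $\chi_V$ is protected only modulo $\chi_v-\chi_c$.

On the other hand, $t=1$ is a maximal torus of the $Spin(7)$ that fixes a vector in $8_s$. The representation ring of $Spin(8)$ is the polynomial ring on $8_v,8_c,8_s,28$, and these restrict to $8,\ 8,\ 1+7,\ 7+21$. Since the characters of $7,8,21$ are algebraically independent, the kernel of the restriction is generated by $\chi_v-\chi_c$. Thus $\omega$ determines $V$ exactly up to long multiplets.

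### 5.3 M(atrix) Theory on a Circle

The model of [3] is the two-dimensional $U(N)$ theory with electric flux $m$ and momentum $n$. For one D-string its elliptic genus, with the $SU(4)$ singlet zero modes removed, is up to a sign

$$\mathcal E(x,y)=\prod_{j\ge1}(1-x^j)^2\ \frac{\theta(y_1y_2)\,\theta(y_1y_3)\,\theta(y_2y_3)}{\theta(y_1)\,\theta(y_2)\,\theta(y_3)\,\theta(y_4)},\tag{23}$$

where $\theta(y)=(y^{1/2}-y^{-1/2})\prod_{j\ge1}(1-x^jy)(1-x^j/y)$. In Appendix B we recall the identity

$$\mathcal E(x,y)=\frac12\sum_a\frac{1+y_a}{1-y_a}+\sum_{k\ge1}x^k\sum_{d\mid k}\chi(y^d).\tag{24}$$

Koloğlu's formula [7] says that in the sector $(m,N)$ the genus is that of $\mathrm{Sym}^l\mathbf R^8$. The seed genus vanishes at $t=1$, so to first order in $t-1$ the symmetric product formula [25] keeps only its Hecke transform. The coefficient of $x^n$, $n\ge1$, is then

$$\sum_{h\mid\gcd(n,l)}\ \sum_{d\mid nl/h^2}\chi(y^{hd})=C(n,l;y).\tag{25}$$

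This is the membrane index (21) without the factor $\Pi(u)$. That factor counts supergravitons with no winding, which are not part of the D-string theory.

For $N\le7$ and all $m,n$, the D-strings and the longitudinal membranes have thus been counted independently and found to agree. For larger $N$ the membranes give exactly the coefficients conjectured in [7]. We have not evaluated the two-dimensional gauge theory itself in that range.

### 5.4 The Three-Torus

The index has a Euclidean symmetry that was not used in deriving it. By (15) and (19),

$$\mathrm{Tr}\,(-1)^F\mathcal R\,e^{-\beta H+is\cdot P}y^q=\sum_{k=1}^nc_n(k)\sum_a\mathcal J_{ke_a},\tag{26}$$

where $\mathcal J_w$ is the index of a free chiral multiplet of weight $w$ (compare [15]). Poisson summation over $P'$ gives

$$\mathcal J_w=\frac{A_M}{2\pi}\sum_{\xi\in\Gamma\setminus0}\xi_0\,h_w(\xi)\,\frac{(1+|\nu_w||\xi|)\,e^{-|\nu_w||\xi|}}{|\xi|^3}.\tag{27}$$

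Here $\xi=(b+js,\,j\beta)$, with $b\in\Lambda$ and $j\in\mathbf Z$, runs over the lattice $\Gamma$ of the Euclidean three-torus, and $\xi_0=j\beta$. The phase $h_w(\xi)=y^{jw}e^{-iA_w\cdot(b+js)}$ is the holonomy, and $(A_w,\nu_w)=\sum_aw_a\mu_a$.

After division by $A_M$, (26) is the time component of a vector built from $\Gamma$, the holonomies and the masses alone. It is therefore $SL(3,\mathbf Z)$ covariant, as the one-point function of the R-current must be.

Next let $y\to1$ in the connected index $C$. Only $P=0$ gives a pole, and

$$\frac{C(n,0;y)}{C(1,0;y)}\ \longrightarrow\ \sum_{k\mid n}\frac1k.\tag{28}$$

This is the membrane instanton measure required by U-duality [11] and obtained in [12]. A sum over free coverings of the three-torus would give $7/2$ instead of $3/2$ already at $n=2$.

## 6. Discussions: Multiply Wrapped Longitudinal Membranes

We have counted the BPS states of any number of membranes on a torus, directly in their worldvolume theory, and found the type IIB spectrum. Taking one cycle to be longitudinal, we learn the following.

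- **Oscillations.** The identification in [3] of D-string oscillations with excitations of a longitudinal membrane holds for the protected multiplicities and spins, in the sense of Sec. 5.3. No large $N$ limit is needed.

- **Coverings.** The torus has $\sum_{k\mid n}k$ connected $n$-fold coverings, but their contributions are not to be added. Write $P=lP_0$ with $P_0$ primitive, and take the covering with momentum lattice $\Lambda^*+\mathbf ZP_0/n$. The BPS oscillators of a free membrane on it have momenta $jP_0/n$ and total level $nl$, so its index is (7). The one-particle index of the interacting theory is that of this single covering. This derives Schwarz's counting rule at the level of the index, and shows that the preferred cycle is selected by the momentum.

- **Exchange of charges.** The connected index (9) is symmetric in $n$ and $l$. For the string this is the familiar exchange of momentum and winding. For the membranes it relates gauge theories of different rank, and it emerges only after the sum over partitions.

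Our results concern the index. They say nothing about non-BPS levels, or about BPS multiplets that cancel in pairs and could be lifted. Comparing those would require control of the dynamics at finite coupling.

## Appendix A. Lifting of the Flat Directions

A configuration on the moduli space is a map $X$ from the torus to $\mathrm{Sym}^n\mathbf C^4$. Locally it consists of $n$ points $X^{(i)}$, which may be permuted around cycles or branch points. Its potential energy is $\int|DX|^2$, where $D=(\nabla+iA_a,\ i\nu_a)$ on the $a$-th coordinate. Put $|X|^2=\sum_i|X^{(i)}|^2$ and

$$U_{a,j}=|X|^{1-j}\sum_{i=1}^n\big(X_a^{(i)}\big)^j,\qquad1\le j\le n,$$

with $U_{a,j}=0$ at $X=0$. These functions are single valued and have charge $je_a$.

They are homogeneous of degree one in $X$ and smooth away from the origin, so their gradients are bounded. The chain rule gives $|DU_{a,j}|^2\le K_1|DX|^2$. By Newton's identities they vanish simultaneously only at $X=0$, so homogeneity gives $\sum_{a,j}|U_{a,j}|^2\ge K_2|X|^2$. The positive constants $K_1,K_2$ depend only on $n$.

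On the Fourier mode $P$ of $U_{a,j}$, the operator $D$ acts as $iZ(je_a,P)$. By (13), $\int|DU_{a,j}|^2\ge\delta^2\int|U_{a,j}|^2$. Summing over the $4n$ functions,

$$\int|DX|^2\ \ge\ \frac{K_2\,\delta^2}{4nK_1}\int|X|^2.$$

A regular background therefore leaves no flat direction.

## Appendix B. A Theta Function Identity

Let $L(y)=y\,\partial_y\log\theta(y)$. It obeys $L(1/y)=-L(y)$ and $L(xy)=L(y)-1$. The classical identity of Frobenius and Stickelberger reads

$$\mathcal E(x,y)=-\sum_{a=1}^4L(y_a).$$

To verify it, regard both sides as functions of $y_1$, with $y_4=(y_1y_2y_3)^{-1}$. Both are elliptic, and their only poles are simple ones at $y_1=1$ and $y_4=1$. Near $y_1=1$ both behave as $-1/\log y_1$, so by the residue theorem their residues agree at the other pole too. Their difference is a constant, which is zero because both vanish at $y_1y_2=1$.

Finally,

$$L(y)=\frac12\,\frac{y+1}{y-1}-\sum_{j,d\ge1}x^{jd}\left(y^d-y^{-d}\right),$$

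which gives (24).

## References

[1] J. H. Schwarz, "An SL(2,Z) multiplet of type IIB superstrings," hep-th/9508143.

[2] P. S. Aspinwall, hep-th/9508154.

[3] P.-M. Ho and Y.-S. Wu, "IIB/M duality and longitudinal membranes in M(atrix) theory," hep-th/9703016.

[4] T. Banks, W. Fischler, S. H. Shenker and L. Susskind, hep-th/9610043.

[5] E. Witten, "Bound states of strings and p-branes," hep-th/9510135.

[6] R. Dijkgraaf, E. Verlinde and H. Verlinde, "Matrix string theory," hep-th/9703030.

[7] M. Koloğlu, "Quantum vacua of 2d maximally supersymmetric Yang-Mills theory," arXiv:1609.08232.

[8] R. Eager, "Vacuum structure of maximally supersymmetric two-dimensional gauge theories," arXiv:2609.18074.

[9] J. G. Russo and A. A. Tseytlin, hep-th/9611047; J. G. Russo, hep-th/9703118.

[10] A. A. Tseytlin and Z. Wang, "Energy of toroidal M2 brane in flat 11d background," arXiv:2608.23517.

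[11] B. Pioline, H. Nicolai, J. Plefka and A. Waldron, hep-th/0102123.

[12] F. Sugino and P. Vanhove, "U-duality from matrix membrane partition function," hep-th/0107145.

[13] H.-C. Kim and S. Kim, "Supersymmetric vacua of mass-deformed M2-brane theory," arXiv:1001.3153.

[14] S. Cecotti, P. Fendley, K. Intriligator and C. Vafa, "A new supersymmetric index," hep-th/9204102.

[15] S. Cecotti, D. Gaiotto and C. Vafa, "tt* geometry in 3 and 4 dimensions," arXiv:1312.1008.

[16] E. Witten, "Constraints on supersymmetry breaking," Nucl. Phys. B202 (1982) 253.

[17] S. Sethi and L. Susskind, hep-th/9702101.

[18] T. Banks and N. Seiberg, "Strings from matrices," hep-th/9702187.

[19] J. de Boer, K. Hori, H. Ooguri and Y. Oz, hep-th/9611063; A. Kapustin, B. Willett and I. Yaakov, arXiv:1003.5694; D. Bashkirov and A. Kapustin, arXiv:1007.4861.

[20] H. Nakajima, *Lectures on Hilbert Schemes of Points on Surfaces* (AMS, 1999), Chs. 2, 3 and 5; G. Ellingsrud and S. A. Strømme, Invent. Math. 87 (1987) 343.

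[21] M. Bullimore and D. Zhang, arXiv:2109.10907; M. Dedushenko and N. Nekrasov, arXiv:2109.10941.

[22] E. Witten, "Supersymmetry and Morse theory," J. Diff. Geom. 17 (1982) 661.

[23] C. Bessenrodt, Ann. Comb. 2 (1998) 103; R. Bacher and L. Manivel, Sém. Lothar. Combin. 47 (2002) B47d.

[24] G. Bossard and B. Pioline, arXiv:1610.06693.

[25] R. Dijkgraaf, G. Moore, E. Verlinde and H. Verlinde, hep-th/9608096.
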